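\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Ori}{\mathrm{Or}}

\begin{document}
\sloppy

\title{Baire category of the Pesin set and Anosov diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Pesin set of a diffeomorphism consists of its Lyapunov--Perron regular points with nonzero exponents. For a volume-preserving $C^{1+\alpha}$ diffeomorphism $f$ of a closed manifold of dimension at most three, we prove the equivalence of three conditions: (i) the Pesin set is not meager; (ii) it is the whole manifold; (iii) $f$ is Anosov, and all its periodic orbits have the same Lyapunov spectrum. In higher dimensions, the equivalence holds if the stable or unstable dimension is one. For arbitrary stable and unstable dimensions, it holds under an orientability condition on periodic orbits, which is necessary for (iii) and is satisfied by all holomorphic maps. Bibliography: 18 titles.
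\end{abstract}

\section{Introduction}

The theory of nonuniform hyperbolicity studies trajectories that are regular in the sense of Lyapunov and Perron and have nonzero exponents [1, 2]. They form the Pesin set of a diffeomorphism. This set can have full volume when the diffeomorphism is not Anosov. In fact, such examples exist on every closed manifold of dimension at least two [3, 4].

It has long been expected that regular points are nevertheless few in the topological sense (see the discussion in [5, Sec.~3.6]). Abdenur, Bonatti, and Crovisier confirmed this for $C^1$-generic diffeomorphisms [5]. Some exceptions are unavoidable, since every point of a hyperbolic toral automorphism is regular. The problem is to find all of them.

The closest earlier work is that of Bochi, Pesin, and Sarig [6], who obtained two relevant results. If the stable sets of periodic orbits are dense, then the regular set is meager unless all periodic orbits have the same Lyapunov spectrum. If the dynamics is uniformly hyperbolic, then there is a complete dichotomy for H\"older cocycles: the regular set is either meager or the whole space. The second result relies on theorems of Guysinsky and of DeWitt and Gogolev [7] about cocycles with constant periodic data.

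These results leave open whether a diffeomorphism that is only nonuniformly hyperbolic can have a nonmeager Pesin set.

We prove that this is impossible for volume-preserving diffeomorphisms in two situations: when the stable or unstable dimension is one, and when an orientability condition holds. The first covers all manifolds of dimension at most three. The second covers holomorphic maps of any dimension. Nothing is assumed about ergodicity, domination, or the topology of the manifold. We do not settle the remaining case, in which both dimensions exceed one and the orientability condition fails.

The Baire theorem gives an open set along whose trajectories the hyperbolicity constants deteriorate subexponentially. The difficulty is to exclude trajectories that drift very slowly into regions with worse and worse constants. We show that intersection numbers of stable and unstable disks satisfy a linear recurrence, up to an exponentially small error. The recurrence comes from the action on cohomology and does not depend on the disks. As a consequence, a region with constants $e^N$ is reached in time $O(N)$, which is too fast for subexponential deterioration.

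The use of invariant manifolds as asymptotic cycles goes back to Ruelle and Sullivan [8] and to Shub and Williams [9]. For the relation between correlations and the action on cohomology, see also [10]. In codimension one, we lift paths along unstable curves, as in the work of Franks and Newhouse on Anosov diffeomorphisms [11, 12].

\section{Main results}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\ge2$. All diffeomorphisms are of class $C^{1+\alpha}$ for some $\alpha\in(0,1]$ and preserve a measure $m$ with smooth positive density.

A point $x$ is {\em regular} for $f$ if there are a splitting $T_xM=\bigoplus E_i$ and distinct numbers $\chi_i$ such that
$$
\lim_{n\to\pm\infty}\frac1n\log|Df^n(x)v|=\chi_i
$$
uniformly over unit vectors $v\in E_i$, and the angles between complementary sums of the spaces $Df^n(x)E_i$ decay at most subexponentially as $n\to\pm\infty$. The exponents $\chi_i$, counted with multiplicities $\dim E_i$, form the {\em Lyapunov spectrum} of $x$. Regular points form a Borel set.
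\medskip

{\bf Definition 1. } For $1\le u\le d-1$, let $\PP_u(f)$ be the set of regular points with $u$ positive and $s=d-u$ negative exponents. The union of the sets $\PP_u(f)$ is the {\em Pesin set} of $f$.
\medskip

The exponents of a regular point have zero sum, so no other values of $u$ can occur.

We write $f\in\Gen_u$ if $\PP_u(f)$ is not meager, and $f\in\All_u$ if $\PP_u(f)=M$. We write $f\in\An_u$ if $f$ is an Anosov diffeomorphism with $u$-dimensional unstable bundle and all its periodic points have the same Lyapunov spectrum.
\medskip

{\bf Definition 2. } We write $f\in\Ori_u$ if some power $f^k$, $k\ge1$, has a lift $\hat f$ to a connected finite cover of $M$ such that
\begin{equation}\label{or}
\det\bigl(D\hat f^n|E^u(p)\bigr)>0
\end{equation}
whenever $n\ge1$ and $p=\hat f^n(p)$ is a hyperbolic periodic point with $u$-dimensional unstable space $E^u(p)$.
\medskip

{\bf Theorem 1. } $\Gen_u\cap\Ori_u=\All_u=\An_u$ {\em for all $d$ and $u$.}
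\medskip

{\bf Theorem 2. } $\Gen_u=\All_u=\An_u$ {\em for $u=1$ and $u=d-1$.}
\medskip

If $d\le3$, then Theorem 2 covers every $u$. If $f$ is holomorphic, then $E^u(p)$ is a complex subspace, and (\ref{or}) holds for $f$ itself. This gives the following statement.
\medskip

{\bf Corollary. }{\em Assume that $d\le3$ or that $f$ is holomorphic. Then either the Pesin set of $f$ is meager, or $f$ is Anosov and all points of $M$ are regular with the same spectrum.}
\medskip

Section 3 collects the inclusions that follow from known results. Section 4 proves that $\Gen_u\cap\Ori_u\subset\An_u$, which completes Theorem 1. Section 5 proves that $\Gen_1\subset\An_1$. Applied to $f$ and $f^{-1}$, this gives Theorem 2.

\section{$\All_u=\An_u\subset\Gen_u\cap\Ori_u$}

We need the following theorem from [6]. Recall that a volume-preserving Anosov diffeomorphism of $M$ is transitive.
\medskip

{\bf Proposition 1. }{\em For a transitive $C^{1+\alpha}$ Anosov diffeomorphism, the following are equivalent: the set of regular points is not meager; all points are regular and have the same spectrum; all periodic points have the same spectrum.}
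\medskip

Hence $\An_u\subset\All_u\subset\Gen_u$, and every Anosov diffeomorphism in $\Gen_u$ belongs to $\An_u$.

If $f\in\All_u$, then at each point the vectors with bounded forward orbit and those with bounded backward orbit form complementary subspaces of constant dimensions. By Ma\~n\'e's criterion [13], $f$ is Anosov. Thus $\All_u=\An_u$.

Finally, let $f\in\An_u$. If its unstable bundle is orientable, then (\ref{or}) holds for $f^2$. Otherwise, it holds for the natural lift of $f$ to the double cover that orients this bundle.

\section{$\Gen_u\cap\Ori_u\subset\An_u$}

Let $f\in\Gen_u$. By Proposition 1, our task is to prove that $f$ is Anosov. Replacing $f$ by a lift of a power affects neither the assumption nor this conclusion. We may therefore assume that $M$ is orientable and, if $f\in\Ori_u$, that (\ref{or}) holds for $f$ itself. Condition (\ref{or}) is used only in Lemma 3.

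Choose $L>0$ with $\|Df^{\pm1}\|\le e^L$. Choose $\lam>0$ such that the set $R$ of points of $\PP_u(f)$ whose exponents all exceed $2\lam$ in absolute value is not meager.

The letters $C,C_0,C_1,\dots$ denote positive constants that depend only on $M$, $f$, and $\lam$. We fix a small number $\ep\in(0,\lam/2)$. The proof imposes finitely many smallness conditions on it, each involving only $M$, $f$, and $\lam$. The letter $K$ denotes constants, possibly different in different places, that may also depend on $\ep$ and on the objects $\ell,V,q,P,\varphi$ fixed below. Tangent spaces at nearby points are compared in exponential charts.

For $h\in\mathbb Q$ and $\ell\in\N$, let $\Lambda$ be the set of points $x$ with the following property. There is an invariant splitting $E^s\oplus E^u$ along the trajectory of $x$, with $\dim E^u=u$, such that for all $j\in\Z$ and $n\ge0$,
\begin{equation}\label{rates}
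\|Df^n|E^s(f^jx)\|\le e^{t-2\lam n},\qquad
\|(Df^n|E^u(f^jx))^{-1}\|\le e^{t-2\lam n},
\end{equation}
\begin{equation}\label{jac}
|\log J^u_n(f^jx)-hn|\le t,\qquad |\log J^s_n(f^jx)+hn|\le t,
\end{equation}
and $\angle(E^s(f^jx),E^u(f^jx))\ge e^{-t}$. Here $t=\ell+\ep(|j|+n)$, and $J^s_n$, $J^u_n$ are the absolute Jacobians of $Df^n$ on $E^s$, $E^u$.

The set $\Lambda$ is closed. The space $E^s$ consists exactly of the vectors with bounded forward orbit, and $E^u$ of those with bounded backward orbit. So the splitting is unique and is continuous on $\Lambda$.

By the definition of regularity, the countably many sets $\Lambda$ cover $R$. Hence we can fix $h$, $\ell$, and a nonempty open set $V'\subset\Lambda$ in which regular points are residual.

The next proposition collects standard facts of Pesin theory: the stable manifold theorem, bounded distortion, and absolute continuity (see [1] and [2, Chs.~7, 8]).
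\medskip

{\bf Proposition 2. }{\em If $\ep$ is small, then every point $q\in V'$ has a closed neighborhood $V\subset V'$, called a box, with the following structure. There are closed disks $D_1\subset\dots\subset D_4$ and $S_1\subset\dots\subset S_4$ around $q$ in its local unstable and stable manifolds, each in the interior of the next, and a homeomorphism $D_4\times S_4\to V$. Its slices, called plaques and denoted $W^u_V(x)$ and $W^s_V(x)$, are pieces of local unstable and stable manifolds. The plaques through $q$ are $D_4$ and $S_4$. Let $V_i$ be the image of $D_i\times S_i$. The following hold.

{\rm(P1)} The map $f^n$ on stable plaques and the map $f^{-n}$ on unstable plaques multiply lengths by at most $Ke^{-\lam n}$. If $n$ is large and $x,f^nx\in V_3$, then
$$
f^n(W^s_V(x))\subset W^s_V(f^nx),\qquad f^{-n}(W^u_V(f^nx))\subset W^u_V(x).
$$

{\rm(P2)} For $n\ge0$, the ratio $J^u_n(x)/J^u_n(y)$ lies in $[K^{-1},K]$ if $x,y$ belong to one stable plaque, or if $f^nx,f^ny$ belong to one unstable plaque.

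{\rm(P3)} In the product coordinates, $m$ is equivalent to $\vol_{D_4}\times\vol_{S_4}$, and the volume of each plaque is equivalent to $\vol_{D_4}$ or $\vol_{S_4}$. All the densities lie in $[K^{-1},K]$.}
\medskip

The first lemma is a simple case of Katok's closing lemma [14].
\medskip

{\bf Lemma 1. }{\em If $n$ is large and $x,f^nx\in V_2$, then there are points $y\in V_3$ and $p=f^np\in V_3$ such that $f^ny\in W^u_V(f^nx)$ and $p\in W^s_V(y)$. The points $x$ and $p$ are joined by a path in $V\cap f^{-n}(V)$.}
\medskip

{\em Proof. } By (P1), the continuous map
$$
y\mapsto f^{-n}\bigl(W^s_V(y)\cap W^u_V(f^nx)\bigr)
$$
takes the disk $W^u_V(x)$ into a small neighborhood of $x$ in this disk. Let $y$ be a fixed point of this map. Then $y,f^ny\in V_3$, and these points lie in one stable plaque. So $f^n$ maps this plaque into a small neighborhood of $f^ny$ in itself and has a fixed point $p$ there. The required path runs from $x$ to $y$ in $f^{-n}(W^u_V(f^nx))$ and then to $p$ in $W^s_V(y)$. \qed
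\medskip

By Poincar\'e recurrence and Lemma 1, the set $V'$ contains a periodic point. Fix such a point $q$ and a box $V$ around it. Let $W^u$ and $W^s$ be the global unstable and stable manifolds of $q$, and orient them.

Fix a large even multiple $P$ of the period of $q$. Then $f^P$ preserves the orientations of $M$, $W^u$, and $W^s$, and we may assume that
$$
f^P(S_4)\subset S_1,\qquad f^{-P}(D_4)\subset D_1.
$$
Put $H=P^{-1}\log J^u_P(q)$. By (\ref{jac}), $|H-h|\le\ep$. Therefore, for $x\in V$,
\begin{equation}\label{jacH}
|\log J^u_n(f^jx)-Hn|\le 2t,\qquad |\log J^s_n(f^jx)+Hn|\le 2t.
\end{equation}
For trajectories that return to the box, a Liv\v{s}ic-type argument [15] gives more.
\medskip

{\bf Lemma 2. }{\em The sets $W^s\cap V_2$ and $W^u\cap V_2$ are dense in $V_2$. If $n\ge0$ and $x,f^nx\in V_2$, then}
\begin{equation}\label{liv}
|\log J^u_n(x)-Hn|\le K,\qquad|\log J^s_n(x)+Hn|\le K.
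\end{equation}

{\em Proof. } Let $p\in V_3$ be periodic, and put $H(p)=\lim k^{-1}\log J^u_k(p)$. Almost every $x\in V_2$ has arbitrarily large return times $n\in P\N$ to $V_2$. The points
$$
f^{-n}\bigl(W^u_V(f^nx)\cap W^s_V(p)\bigr)
$$
converge to $x$. Taking $p=q$, we see that $W^s$ is dense in $V_2$. The argument for $W^u$ is symmetric.

By (P2), the continuous functions $g_k=k^{-1}\log J^u_k$ converge to $H(p)$ at the points displayed above. Thus they converge to $H(p)$ on one dense subset of $V_2$ and to $H$ on another.

These functions also converge at all regular points of $V_2$, which form a residual set. Given $\delta>0$, the Baire theorem gives $k_0$ and a nonempty open subset of $V_2$ on which $|g_k-g_{k_0}|\le\delta$ for all $k\ge k_0$. Shrinking this subset, we may assume that $g_{k_0}$ oscillates by at most $\delta$ on it. Then $|H(p)-H|\le3\delta$. Hence $H(p)=H$.

For large $n$, Lemma 1 and (P2) show that $J^u_n(x)$ is comparable with $J^u_n(p)=e^{Hn}$. For bounded $n$, there is nothing to prove. The estimate of $J^s_n$ follows, since $f$ preserves $m$ and the angle between $E^s$ and $E^u$ is bounded below on $V$. \qed
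\medskip

Both $W^u$ and $W^s$ lie in $\bigcup_jf^j(V)$, and they are tangent to $E^u$ and $E^s$. So every homoclinic point $w\in W^u\cap W^s$ is transverse. It has an intersection sign $\sgn w$, which is invariant under $f^P$. Orient $M$ so that $\sgn q=1$.
\medskip

{\bf Lemma 3. }{\em If $f$ satisfies {\rm(\ref{or})}, then $\sgn w=1$ for all $w\in W^u\cap W^s$.}
\medskip

{\em Proof. } We may assume that $w=f^nx\in S_1$, where $x\in D_1$ and $n\in P\N$ is large. Orient the continuous bundle $E^u$ over the ball $V$. Then $\sgn w$ is the sign of the map $Df^n:E^u(x)\to E^u(f^nx)$. This sign is constant along the path given by Lemma 1. At its endpoint $p$, it is positive by (\ref{or}). \qed
\medskip

Fix a Lipschitz function $\varphi:W^u\to[0,1]$ that equals 1 on $D_2$ and vanishes outside $D_3$. For a continuous function $\psi\ge0$ on $W^s$ with compact support, put
$$
a_n(\psi)=e^{-Hn}\sum_{w\in W^u\cap W^s}\varphi(f^{-n}w)\,\psi(w),\qquad n\in P\N.
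$$

{\bf Lemma 4. }{\em If $\supp\psi\subset S_1$, then the sequence $a_n(\psi)$ is bounded, and}
$$
\limsup_{n\to\infty}a_n(\psi)\ge K^{-1}\int_{W^s}\psi.
$$

{\em Proof. } Let $n\in P\N$ be large, and put $\mathcal N_n=f^n(D_2)\cap S_2$. The disks
$$
\Delta_w=f^{-n}(W^u_V(w)),\qquad w\in\mathcal N_n,
$$
are disjoint subsets of $D_4$. By (P2) and (\ref{liv}), their volumes are comparable with $e^{-Hn}$. Hence $\#\mathcal N_n\le Ke^{Hn}$. Since $D_3\subset f^P(D_2)$, the sequence $a_n(\psi)$ is bounded.

Let $\Psi$ be the function on $V_1$ that is constant on unstable plaques and agrees with $\psi$ on $S_1$. Take $y\in V_1\cap f^n(V_1)$. Let $x\in D_1$ lie on the stable plaque of $f^{-n}y$, and let $w=W^u_V(f^nx)\cap S_4$.

By (P1), $f^nx$ is exponentially close to $y$, and $f^{-n}w$ is exponentially close to $x$. Hence $w\in\mathcal N_n$ and $x\in\Delta_w$. Moreover, $\Psi(y)=\psi(w)+o(1)$, uniformly as $n\to\infty$. By (P3), the union of the stable plaques through $\Delta_w$ has measure at most $Ke^{-Hn}$. It follows that
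\begin{equation}\label{corr}
\int_{V_1\cap f^n(V_1)}\Psi\,dm\le Ke^{-Hn}\sum_{w\in\mathcal N_n}\psi(w)+o(1)\le Ka_n(\psi)+o(1).
\end{equation}

By Hopf's argument and (P3), every $f^P$-invariant function in $L^2(m)$ is almost everywhere constant on $V$. In particular, the Birkhoff average of the indicator of $V_1$ under $f^P$ equals a constant $c$ almost everywhere on $V$. This average is positive almost everywhere on $V_1$, so $c>0$.

The Ces\`aro limit of the left-hand side of (\ref{corr}) is therefore $c\int_{V_1}\Psi\,dm$. By (P3), this is at least $K^{-1}\int\psi$. \qed
\medskip

We next describe the local geometry of the invariant manifolds in terms of finite-time estimates. Let $\sigma_1\ge\dots\ge\sigma_d$ denote singular values. A point $z$ of an immersed $s$-dimensional $C^1$ manifold $W$ is called {\em $n$-good} if
$$
\|Df^n|T_zW\|\le e^{-\lam n}\quad\mbox{and}\quad\sigma_u(Df^n(z))\ge e^{\lam n}.
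$$
A point $x\in W^u$ is called {\em $n$-expanding} if $|Df^nv|\ge e^{\lam n}|v|$ for $v\in T_xW^u$.

By (\ref{rates}), a point of $f^j(V)$ on a stable manifold is $n$-good, and a point of $f^j(V)\cap W^u$ is $n$-expanding, provided that
\begin{equation}\label{good}
n\ge 2(\ell+\ep|j|)/\lam.
\end{equation}
Also, for $x\in V$ and $n\ge0$,
\begin{equation}\label{back}
\|Df^n|E^s(f^{-n}x)\|\le Ke^{-\lam n},\qquad \|Df^{-n}|E^u(f^nx)\|\le Ke^{-\lam n}.
\end{equation}
We write $d_s,d_u$ for intrinsic distances and $B^s,B^u$ for closed intrinsic balls.
\medskip

{\bf Lemma 5. }{\em There is a constant $C$ such that the following hold for all large $\tau\in\N$.

{\rm(a)} If $z,z'$ are $\tau$-good and $\dist(z,z')\le e^{-C\tau}$, then the angle between their tangent spaces is at most $Ke^{-\lam\tau}$.

{\rm(b)} Assume that $B^s(z,1)$ is compact and consists of $\tau$-good points, and let $\rho\le e^{-C\tau}$. Then
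$$
e^{-C\tau}\rho^s\le\vol B^s(z,\rho)\le1,
$$
and $\dist(z,y)\ge e^{-C\tau}d_s(z,y)$ for $y\in B^s(z,\rho)$.

{\rm(c)} Assume, in addition, that $B^u(x,1)$ is compact and consists of $\tau$-expanding points. Then $B^u(x,e^{-C\tau})$ and $B^s(z,e^{-C\tau})$ have at most one common point. If $\dist(x,z)\le e^{-2C\tau}$, then they have a common point $w$, and both $d_u(x,w)$ and $d_s(z,w)$ are at most $e^{C\tau}\dist(x,z)$.}
\medskip

{\em Proof. } Work in exponential charts at $z$ and $f^\tau z$, and put $A=Df^\tau(z)$. Since $Df$ is H\"older continuous, there is a constant $C'$ such that $\|Df^\tau(y)-A\|\le1/10$ on the ball of radius $r=e^{-C'\tau}$ around $z$.

We have $\sigma_u(A)\ge e^{\lam\tau}$ and $\sigma_{u+1}(A)\le e^{-\lam\tau}$. Write $v=v^++v^-$, where $v^+$ is the component along the first $u$ singular directions of $A$.

If $v$ is tangent at a $\tau$-good point of the ball, then $|Av|\le|v|/5$. Hence
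$$
|v^+|\le e^{-\lam\tau}|v|\quad\mbox{and}\quad|Av^+|\le|v^-|/2.
$$
The first inequality proves (a). If $v$ is tangent to $W^u$ at a $\tau$-expanding point of the ball, then $|Av|\ge3|v|$. Hence $|v^-|\le|Av^+|/2$.

Now use the linear coordinates $(Av^+,v^-)$. They do not decrease lengths, and they increase them by a factor of at most $2e^{L\tau}$. In these coordinates, the local piece of the $s$-dimensional manifold through $z$ is the graph of a $1/2$-Lipschitz map over a ball of radius $r/10$ in the second factor. If $\dist(x,z)\le e^{-L\tau}r/100$, then the local piece of $W^u$ through $x$ is such a graph over the first factor.

Two such graphs meet at exactly one point. In the new coordinates, its distances from $x$ and $z$ are at most a fixed multiple of the distance between $x$ and $z$. Returning to the original metric and taking $C$ large, we obtain (b) and (c). \qed
\medskip

Choose closed smooth forms $\alpha_i,\beta_i$ on $M$ such that $\sum\alpha_i\times\beta_i$ represents the Poincar\'e dual of the diagonal in $M\times M$ (see [16]). Only the terms with $\deg\alpha_i=u$ contribute to integrals over $W^u\times W^s$. The sums below run over these terms.
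\medskip

{\bf Lemma 6. }{\em Let $F$ and $G$ be functions with compact supports on $W^u$ and $W^s$. Assume that they are bounded by $K$ and are $\delta$-Lipschitz in the intrinsic metrics. Let $X\subset W^u$ and $Y\subset W^s$ be compact sets that contain the intrinsic $2$-neighborhoods of the supports. If $\tau$ is large, all points of $X$ are $\tau$-expanding, and all points of $Y$ are $\tau$-good, then}
$$
\Bigl|\sum_{w\in W^u\cap W^s}\sgn w\;F(w)G(w)-\sum_i\int_{W^u}F\alpha_i\int_{W^s}G\beta_i\Bigr|
\le K\delta e^{3dC\tau}\vol X\vol Y.
$$

{\em Proof. } Put $r_1=e^{-C\tau}$ and $r=e^{-3C\tau}$. Rescaling a fixed Thom form of the diagonal, we get a closed form $\eta$ in the same cohomology class, supported in $\{\dist(x,y)\le r\}$, with $\|\eta\|_\infty\le Kr^{-d}$. We compare both sums with
$$
I=\int_{W^u\times W^s}F(x)G(y)\,\eta.
$$

Consider the homoclinic points $w$ that lie within intrinsic distance $r_1$ of both supports. For each of them, put
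$$
\Pi_w=B^u(w,r_1/4)\times B^s(w,r_1/4)\subset X\times Y.
$$
By the uniqueness in Lemma 5(c), these sets are disjoint, and $\Pi_w$ meets the diagonal only at $(w,w)$.

By the existence part of Lemma 5(c), these sets cover the support of the integrand in $I$. The same statement shows that any pair $(x,y)\in\Pi_w$ with $\dist(x,y)\le r$ satisfies $d_u(x,w),d_s(y,w)\le e^{-2C\tau}$. Thus $\eta$ vanishes near the boundary of $\Pi_w$. With the appropriate sign convention for the dual class, we conclude that
$$
\int_{\Pi_w}\eta=\sgn w.
$$
The function $F(x)G(y)$ oscillates by at most $K\delta$ on $\Pi_w$. Hence the first sum differs from $I$ by at most $K\delta r^{-d}\vol X\vol Y$.

The form $\eta-\sum\alpha_i\times\beta_i$, with all bidegrees included, is exact. By Hodge theory, it has a primitive $\zeta$ with $\|\zeta\|_\infty\le Kr^{-d}$. By the Stokes theorem, the second sum differs from $I$ by $\pm\int d(FG)\wedge\zeta$, which satisfies the same bound. \qed
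\medskip

{\bf Lemma 7. }{\em Let $Q(x)=\sum_{i=0}^\nu c_ix^i$ with $c_\nu\ne0$, and let $0<\mu<1$. There is a constant $K_0=K_0(Q,\mu)$ with the following property. If a bounded sequence $(x_j)_{j\ge0}$ satisfies $x_0=\dots=x_\nu=0$ and
$$
\Bigl|\sum_{i=0}^\nu c_ix_{j+i}\Bigr|\le E\mu^j,\qquad j\ge0,
$$
then $\limsup|x_j|\le K_0E$.}
\medskip

{\em Proof. } Put $e_j=\sum_ic_ix_{j+i}$ and $\tilde Q(z)=z^\nu Q(1/z)$. Then
$$
\sum_jx_jz^j=\frac{z^\nu}{\tilde Q(z)}\sum_je_jz^j.
$$
The right-hand side is meromorphic for $|z|<1/\mu$. Since $(x_j)$ is bounded, this function has no poles in the open unit disk, and its poles on the unit circle are simple.

These poles are among the zeros of $\tilde Q$. Integrating over fixed small circles around these zeros, we bound the residues by a constant multiple of $E$. After the principal parts are subtracted, the function is holomorphic on a disk of radius greater than 1, so its Taylor coefficients tend to zero. \qed
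\medskip

For $z\in W^s$, put
$$
\kappa(z)=\lim_{n\to\infty,\ n\in P\N}\bigl(\log J^s_n(z)+Hn\bigr).
$$
The limit exists because $J^s_P(q)=e^{-HP}$, the tangent planes of $S_4$ are H\"older continuous, and the points $f^nz$ converge to $q$ exponentially. The function $\kappa$ is bounded on $S_2$, and
\begin{equation}\label{kap}
\log J^s_n(z)+Hn=\kappa(z)-\kappa(f^nz),\qquad n\in P\N.
\end{equation}

The sets $Z_j=f^{-j}(S_2)$, $j\in P\N$, increase and exhaust $W^s$. Let $N(j)$ be the least positive integer $N$ such that every $z\in Z_j$ satisfies $|\kappa(z)|\le N$ and is $n$-good for all $n\ge N$. The function $N(j)$ is nondecreasing. By (\ref{jacH}), (\ref{good}), and (\ref{kap}),
\begin{equation}\label{slow}
N(j)\le K+C_0\ep j,\qquad C_0=4+2/\lam.
\end{equation}
The next lemma is the main step of the proof.
\medskip

{\bf Lemma 8. }{\em If $\sgn w=1$ for all $w\in W^u\cap W^s$, then $N(j)$ is bounded.}
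\medskip

{\em Proof. } Suppose that $N(j)\to\infty$. Put $\theta=2C_0\ep$ and take a large $j_0$. By (\ref{slow}), the function $N(j)-\theta j$ attains its maximum over $j\ge j_0$ at some $b$. Put $N=N(b)$. Both $b$ and $N$ can be made arbitrarily large, and
\begin{equation}\label{sun}
N(b+j)\le N+\theta j,\qquad j\in P\N.
\end{equation}
The constants below do not depend on $b$ or $N$.

Fix any $z\in Z_b$. We will show that $z$ is $(N-1)$-good and that $|\kappa(z)|\le N-1$. This contradicts the minimality of $N$.

Since $f^{b+P}z\in S_1$, estimate (\ref{back}) shows that $B^s(z,2)\subset Z_{b+P}$. By (\ref{sun}), the points of $Z_{b+P}$ are $n$-good for all $n\ge2N$, and $|\kappa|\le2N$ on this set.
\medskip

{\em Step 1: comparison with nearby points. } Let $\rho=e^{-C_1N}$, where $C_1$ is large, and let $y\in B^s(z,\rho)$. For $i\in P\N\cup\{0\}$, the points $f^iy$ and $f^iz$ belong to $Z_{b+P}$, and
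$$
d_i:=d_s(f^iy,f^iz)\le\rho\, e^{2(L+\lam)N-\lam i}.
$$
Apply Lemma 5(a) with the largest $\tau$ for which $d_i\le e^{-C\tau}$. If $C_1$ is large, then $\tau\ge2N$. So the angle between the tangent spaces of $W^s$ at $f^iy$ and $f^iz$ is at most $Kd_i^{\lam/C}$.

The function $\log J^s_P$ is H\"older continuous in the point and the tangent space. We sum its differences over $i$. For a sufficiently large $C_1$, we obtain
\begin{equation}\label{near1}
|\kappa(y)-\kappa(z)|\le1,\qquad \angle(T_yW^s,T_zW^s)\le e^{-(L+3\lam)N}.
\end{equation}
Increasing $C_1$ if necessary, we also have
\begin{equation}\label{near2}
\|Df^{N-1}(y)-Df^{N-1}(z)\|\le e^{-2\lam N}.
\end{equation}
We now fix $C_1$.
\medskip

{\em Step 2: a lower bound at infinity. } Put
$$
\psi(y)=\max\{0,\,1-d_s(z,y)/\rho\},\qquad a_n=a_n(\psi).
$$
Let $b'=b+2P$ and $\psi_0=\psi\circ f^{-b'}$. Then $\supp\psi_0\subset S_1$ and $a_n=e^{Hb'}a_{n+b'}(\psi_0)$.

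By Lemma 4, the sequence $a_n$ is bounded. By the same lemma, (\ref{kap}), and Lemma 5(b) with $\tau=2N$,
\begin{equation}\label{low}
\limsup a_n\ge K^{-1}\int_{W^s}\psi\, e^{Hb'}J^s_{b'}\ge K^{-1}e^{-2N}\int_{W^s}\psi\ge e^{-C_2N}
\end{equation}
for some $C_2$.
\medskip

{\em Step 3: the recurrence. } Let $\sum_{i=0}^\nu p_ix^i$ be the characteristic polynomial of the action of $f^P$ on $H^u(M;\RR)$. Take $n\in P\N$ with $n\ge C_4N$, where the large constant $C_4$ is chosen below. Write $n=k+k'$ with $k,k'\in P\N$ and $|k-k'|\le P$. Put $\tau=\lceil N+\theta n\rceil$ and
$$
F=\sum_{i=0}^\nu p_i\,\varphi\circ f^{-k-iP},\qquad G=\psi\circ f^{k'},
$$
$$
X=f^{k+(\nu+1)P}(D_3),\qquad Y=f^{-k'}(B^s(z,2\rho)).
$$

We check the assumptions of Lemma 6. The points of $X$ are $\tau$-expanding by (\ref{good}). Since $Y\subset Z_{b+P+k'}$, inequality (\ref{sun}) shows that the points of $Y$ are $j$-good for all $j\ge\tau$, and that $|\kappa|\le\tau$ on $Y$.

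If $\ep$ is small and $C_4$ is large, then $k'\ge\tau$ and $e^{\lam k'}\rho>2$. Hence $Y$ contains the 2-neighborhood of $\supp G$. By (\ref{back}), $X$ contains the 2-neighborhood of $\supp F$. The Lipschitz constants of $F$ and $G$ are at most $Ke^{-\lam k}$ and $e^{-\lam k'}/\rho$. Both are bounded by
$$
\delta=Ke^{C_1N-\lam n/2}.
$$
Finally, (\ref{jacH}), (\ref{kap}), and Lemma 5(b) give
$$
\vol X\le Ke^{Hk+2\ep k},\qquad \vol Y\le e^{Hk'+2\tau}.
$$

Let $\alpha$ be one of the forms $\alpha_i$. By the Cayley--Hamilton theorem, the form $\sum p_i(f^{iP})^*\alpha$ has zero cohomology class. It therefore equals $d\gamma$ for a continuous form $\gamma$, in the sense of the Stokes formula on $C^1$ manifolds. Indeed, one can replace the $C^1$ maps $f^{iP}$ by homotopic smooth maps and use the homotopy formula. The form $\gamma$ does not depend on $n$, $N$, or $z$.

Since $f^P$ preserves the orientation of $W^u$, we get
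$$
\Bigl|\int_{W^u}F\alpha\Bigr|=\Bigl|\int_{W^u}d(\varphi\circ f^{-k})\wedge\gamma\Bigr|\le K\delta\vol X.
$$
Also, $|\int G\beta_i|\le K\vol Y$.

All intersection signs are positive, so the first sum in Lemma 6 equals $\sum_ip_ie^{H(n+iP)}a_{n+iP}$. Consequently,
$$
\Bigl|\sum_{i=0}^\nu p_ie^{iHP}a_{n+iP}\Bigr|\le K\exp\bigl(C_1N+(3dC+2)\tau+2\ep n-\lam n/2\bigr).
$$
We require that $(3dC+2)\theta+2\ep\le\lam/4$. With $C_3=C_1+3dC+2$, we then have
\begin{equation}\label{rec}
\Bigl|\sum_{i=0}^\nu p_ie^{iHP}a_{n+iP}\Bigr|\le Ke^{C_3N-\lam n/4},\qquad n\ge C_4N.
\end{equation}

{\em Step 4: reaching the ball $B^s(z,\rho)$ in time $O(N)$. } Choose $C_4$ so large that, in addition, $C_3-\lam C_4/4\le-C_2-1$. Let $n_1$ be the first multiple of $P$ with $n_1\ge C_4N$.

Suppose that $a_{n_1}=a_{n_1+P}=\dots=a_{n_1+\nu P}=0$. Apply Lemma 7 to the sequence $x_j=a_{n_1+jP}$, using (\ref{rec}). We get
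$$
\limsup a_n\le Ke^{-(C_2+1)N},
$$
which contradicts (\ref{low}) for large $N$. Hence one of these terms is nonzero. Since $D_3\subset f^P(D_1)$, there is a point
$$
y=f^nx\in B^s(z,\rho)\quad\mbox{with}\quad x\in D_1,\quad n\in P\N,\quad n\le2C_4N.
$$

Apply (\ref{rates}) to the trajectory of $x$. If $\ep$ is small and $N$ is large, then $\ell+\ep(n+N)\le\lam(N-1)/2$. Therefore,
$$
\|Df^{N-1}|T_yW^s\|\le e^{-3\lam(N-1)/2},\qquad \sigma_u(Df^{N-1}(y))\ge e^{3\lam(N-1)/2}.
$$
Together with (\ref{near1}) and (\ref{near2}), this shows that $z$ is $(N-1)$-good.

For large $j\in P\N$, both $x$ and $f^jx$ lie in $V_2$. Hence (\ref{liv}) gives $|\kappa(x)|\le K$. By (\ref{kap}) and (\ref{jacH}),
$$
|\kappa(y)|\le K+2(\ell+\ep n)\le N-2,
$$
again for small $\ep$ and large $N$. Now (\ref{near1}) gives $|\kappa(z)|\le N-1$, and the contradiction is reached. \qed
\medskip

{\bf Lemma 9. }{\em If $\sgn w=1$ for all $w\in W^u\cap W^s$, then $f$ is Anosov.}
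\medskip

{\em Proof. } Let $\Gamma$ be the closure of $W^s$. It is a compact $f^P$-invariant set. By Lemma 8, for all sufficiently large $n$ and all $z\in\Gamma$,
$$
\sigma_u(Df^n(z))\ge e^{\lam n},\qquad\sigma_{u+1}(Df^n(z))\le e^{-\lam n}.
$$
By a theorem of Bochi and Gourmelon [17], a uniform exponential gap between $\sigma_u$ and $\sigma_{u+1}$ implies a dominated splitting whose dominating bundle has dimension $u$. The least expansion on that bundle is comparable with $\sigma_u$, and the greatest expansion on the other bundle is comparable with $\sigma_{u+1}$. Thus $\Gamma$ is a hyperbolic set of $f^P$.

Local stable manifolds of points of $W^s$ lie in $W^s$. By continuity, local stable manifolds of points of $\Gamma$ lie in $\Gamma$. It follows that the local unstable manifolds of points of $\Gamma$ cover an open neighborhood $U$ of $\Gamma$.

The sets $f^{-jP}(U)$ approach $\Gamma$ uniformly and have measure $m(U)$. Hence $m(U)\le m(\Gamma)$, and the open set $U\setminus\Gamma$ is empty. Since $M$ is connected, $\Gamma=M$. \qed
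\medskip

Lemmas 3 and 9, together with Proposition 1, prove Theorem 1.

\section{$\Gen_1\subset\An_1$}

Let $f\in\Gen_1$. We keep the notation of Sec.~4, but we no longer assume (\ref{or}). By Lemma 9, it is enough to prove that all homoclinic points have positive sign.

One-dimensional unstable manifolds carry standard affine parameters (see [18, Sec.~3]). Namely, let $x\in\bigcup_jf^j(V)$ and $0\ne\xi\in E^u(x)$. There is a $C^1$ parametrization $\Phi_\xi:\RR\to M$ of the global unstable manifold of $x$ such that
$$
\Phi_\xi(0)=x,\qquad\Phi'_\xi(0)=\xi,\qquad f\circ\Phi_\xi=\Phi_{Df\xi}.
$$
Two such parametrizations of the same curve differ by an affine change of the parameter. As long as $x$ stays in a fixed set $f^j(V)$, the map $\Phi_\xi$ depends continuously on $\xi$, in the $C^1$ topology on compact intervals.

Since $W^s$ is homeomorphic to $\RR^{d-1}$, we can choose a continuous unit vector field $\xi(x)\in E^u(x)$ along it. Put
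$$
\Phi(x,t)=\Phi_{\xi(x)}(t),\qquad x\in W^s,\ t\in\RR.
$$
If $(x,t)$ stays in a compact subset of $W^s\times\RR$, then
\begin{equation}\label{strip}
\dist(f^{-k}\Phi(x,t),f^{-k}x)\le K'e^{-\lam k},\qquad k\ge0,
\end{equation}
where $K'$ depends on this subset.

Let $|\cdot|_*$ be the length on $W^u$ in the parameter of $\Phi(q,\cdot)$. The map $f^P$ multiplies it by $e^{HP}$. By (\ref{liv}), this length is uniformly comparable with the Riemannian length on $W^u\cap V_2$. Hence $|\xi(x)|_*$ is bounded away from zero on the homoclinic points of any compact subset of $W^s$.

By Lemma 2, unstable plaques contained in $W^u$ meet $S_2$ in a dense set. So homoclinic points are dense in $W^s$ in its intrinsic topology.

Call a point {\em returning} if its forward $f^P$-orbit has an accumulation point in $V_1$. The global stable manifold $\LL$ of a returning point consists of returning points and lies in $\bigcup_jf^j(V)$. We call it a returning leaf. The manifold $W^s$ is such a leaf. By Poincar\'e recurrence and (P3), almost every point of $D_1$ is returning. Hence so is almost every point of $W^u$.

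Let $c:[0,1]\to W^s$ be a Lipschitz path. A {\em lift} of $c$ to a returning leaf $\LL$ is a continuous function $t(r)$ such that
$$
y(r)=\Phi(c(r),t(r))
$$
is a continuous path in $\LL$, in the intrinsic topology.

At a point of $\LL$, the curve $\Phi(x,\cdot)$ locally coincides with the unstable manifold of that point, so it is transverse to $\LL$. By the implicit function theorem, lifts exist locally and are determined by their value at one point. In particular, the graphs of two different lifts cannot meet.
\medskip

{\bf Lemma 10. }{\em A bounded lift defined on $[0,r_1)$ extends to $[0,r_1]$.}
\medskip

{\em Proof. } It suffices to show that $y(r)$ stays in a compact subset of $\LL$. Indeed, we can then take an accumulation point of $(y(r),t(r))$ as $r\to r_1$ and use local existence and uniqueness there.

Take a large $n$ with $f^ny(0)\in V_2$, and put $\tau=\lceil6\ep n/\lam\rceil$. Consider the disks
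$$
\LL_k=f^{-n-k}\bigl(W^s_V(f^ny(0))\bigr),\qquad0\le k\le n.
$$
By (\ref{good}), their points are $j$-good for all $j\ge\tau$. Let $\Delta=B^s(y(0),e^{\lam n/2})$. By (\ref{back}), $\Delta\subset\LL_0$ and $f^n(\Delta)\subset V_3$. The same estimate shows that $f^{-k}(\Delta)$ lies at intrinsic distance greater than 2 from the boundary of $\LL_k$.

Fix $C_5\ge\lam$ with $\lam(C_5-C)/L\ge3C$, and put $\rho=e^{-C_5\tau}$. We claim that, for some $C_6$,
\begin{equation}\label{sep}
y(r),y(r')\in\Delta,\quad d_s(y(r),y(r'))=\rho\quad\Longrightarrow\quad\dist(c(r),c(r'))\ge e^{-C_6\tau}.
\end{equation}

Let $k$ be the first time at which
$$
d_s(f^{-k}y(r),f^{-k}y(r'))\ge e^{-C\tau-L}.
$$
Then $k\ge(C_5-C)\tau/L-1$. Put $k_0=\lceil C_5\tau/\lam\rceil$. If $\ep$ is small, then $\tau\le k_0\le n$. The map $f^{k_0}$ multiplies lengths on $\LL_{k_0}$ by at most $\rho$, so $k\le k_0$.

At time $k$, the intrinsic distance is at most $e^{-C\tau}$. Lemma 5(b) gives
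$$
\dist(f^{-k}y(r),f^{-k}y(r'))\ge e^{-2C\tau-L}.
$$
By (\ref{strip}) and the choice of $C_5$, these two points lie within $K'e^{\lam-3C\tau}$ of $f^{-k}c(r)$ and $f^{-k}c(r')$. For large $n$, the latter points are therefore at distance at least $e^{-3C\tau}$. Hence $\dist(c(r),c(r'))\ge e^{-3C\tau-Lk_0}$, which proves (\ref{sep}).

Cut $c$ into at most $K''e^{C_6\tau}$ arcs of diameter less than $e^{-C_6\tau}$, where $K''$ depends only on $c$. By (\ref{sep}) and continuity, as long as the lift stays in $\Delta$, it moves by less than $\rho$ over each arc. If $\ep$ is small and $n$ is large, then $K''e^{C_6\tau}\rho<e^{\lam n/2}$. So the lift never leaves the compact set $\Delta$. \qed
\medskip

{\bf Lemma 11. }{\em Let $c(0)$ and $c(1)$ be homoclinic points, and let $t$ be a nonzero lift of $c$ to $W^s$, defined on $[0,1]$. For $i=0,1$, let $I_i\subset W^u$ be the arc between $c(i)$ and $\Phi(c(i),t(i))$. Then
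$$
K^{-1}\le|I_1|_*/|I_0|_*\le K,
$$
where $K$ does not depend on $c$ or $t$.}
\medskip

{\em Proof. } Let $y$ be a returning point in the interior of $I_0$. The lift of $c$ that starts at $y$ is confined between the lifts $0$ and $t$. By Lemma 10, it is defined on $[0,1]$. It ends at a point $g(y)\in I_1$. The map $g$ is injective and is defined almost everywhere on $I_0$.

Fix $y$. For a suitable large $n\in P\N$, the map $f^n$ takes the whole lifted path into a small piece of one stable plaque in the interior of $V_2$. The stable plaques through points of $W^u$ near $f^ny$, pulled back by $f^n$, provide the lifts that start near $y$.

Thus, at returning points near $y$, we have $g=f^{-n}\circ\pi\circ f^n$, where $\pi$ is the stable holonomy between two unstable plaques contained in $W^u$. By (P3), $\pi$ distorts Riemannian length by at most a factor $K$. Hence it distorts $|\cdot|_*$ by at most a factor $K$. The same is true of $g$ near $y$, since $f^n$ multiplies $|\cdot|_*$ by a constant.

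Countably many such neighborhoods cover the domain of $g$. Since $g$ is injective, $|I_1|_*\ge K^{-1}|I_0|_*$. The other inequality follows by reversing $c$. \qed
\medskip

{\bf Lemma 12. }{\em If $f\in\Gen_1$, then $\sgn w=1$ for all $w\in W^u\cap W^s$.}
\medskip

{\em Proof. } Suppose that $\sgn w=-1$, and write $w=\Phi(q,t_0)$. Reversing $\xi$ if necessary, we may assume that $t_0>0$.

Let $c$ be a Lipschitz path in $W^s$ that starts at $q$. Consider its maximal lift $t$ to $W^s$ with $t(0)=t_0$. For any $r$ in its domain, we can extend $c|_{[0,r]}$ by a short path to a homoclinic point, changing $t$ by at most 1. Lemma 11 and the lower bound for $|\xi|_*$ near $c$ then bound $t(r)$ independently of $r$. By Lemma 10, the lift is defined on $[0,1]$.

Since $W^s$ is simply connected, these lifts define a continuous function $T$ on $W^s$ with $T(q)=t_0$ and a continuous map
$$
\gamma:W^s\to W^s,\qquad\gamma(x)=\Phi(x,T(x)).
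$$
By uniqueness of lifts, $T>0$ everywhere. In particular, $\gamma$ has no fixed points.

The equality $\sgn w=-1$ means that $\xi(\gamma(x))$ and $\partial_t\Phi(x,T(x))$ have opposite directions at $x=q$. By continuity, they have opposite directions for all $x$.

Write $\gamma^2(x)=\Phi(x,T_2(x))$. The function $T_2$ is continuous and gives a lift along every path. Hence it either vanishes identically or has a constant sign $\omega=\pm1$. In the first case, $\gamma$ would be an involution of $\RR^{d-1}$ without fixed points. This is impossible, since $\Z/2$ has no finite-dimensional classifying space.

In the second case, the points $\gamma^j(q)$, $j\ge0$, are homoclinic. Let $t_j$ now denote their coordinates in the parametrization $\Phi(q,\cdot)$. The direction of $\xi(\gamma^j(q))$ along $W^u$ alternates with $j$. Therefore $t_{j+1}-t_j$ has sign $(-1)^j$, and $t_{j+2}-t_j$ has sign $(-1)^j\omega$. Putting $l_j=|t_{j+1}-t_j|$, we obtain
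$$
l_{j+1}=l_j-\omega\,|t_{j+2}-t_j|.
$$
Apply Lemma 11 to $T$ and to $T_2$ along a path from $q$ to $\gamma^j(q)$. It shows that the numbers $l_j$ are bounded above and that the numbers $|t_{j+2}-t_j|$ are bounded away from zero. Thus $l_j$ is a bounded positive sequence that changes monotonically by steps bounded away from zero, which is impossible. \qed
\medskip

Lemmas 9 and 12, together with Proposition 1, prove Theorem 2.

\section{References}

1. Ya. B. Pesin, {\em Characteristic Lyapunov exponents and smooth ergodic theory}, Russian Math. Surveys, {\bf 32}, no. 4, 1977, 55--114.

2. L. Barreira and Ya. Pesin, {\em Nonuniform Hyperbolicity}, Encyclopedia Math. Appl., vol. 115, Cambridge Univ. Press, 2007.

3. A. Katok, {\em Bernoulli diffeomorphisms on surfaces}, Ann. of Math., {\bf 110}, 1979, 529--547.

4. D. Dolgopyat and Ya. Pesin, {\em Every compact manifold carries a completely hyperbolic diffeomorphism}, Ergod. Theory Dyn. Syst., {\bf 22}, 2002, 409--435.

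5. F. Abdenur, C. Bonatti, and S. Crovisier, {\em Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms}, Israel J. Math., {\bf 183}, 2011, 1--60.

6. J. Bochi, Ya. Pesin, and O. Sarig, {\em Complete regularity of linear cocycles and the Baire category of the set of Lyapunov-Perron regular points}, arXiv:2409.01798.

7. J. DeWitt and A. Gogolev, {\em Dominated splitting from constant periodic data and global rigidity of Anosov automorphisms}, arXiv:2309.07323.

8. D. Ruelle and D. Sullivan, {\em Currents, flows and diffeomorphisms}, Topology, {\bf 14}, 1975, 319--327.

9. M. Shub and R. F. Williams, {\em Entropy and stability}, Topology, {\bf 14}, 1975, 329--338.

10. F. Faure, S. Gou\"ezel, and E. Lanneau, {\em Ruelle spectrum of linear pseudo-Anosov maps}, J. \'Ec. polytech. Math., {\bf 6}, 2019, 811--877.

11. J. Franks, {\em Anosov diffeomorphisms}, Proc. Sympos. Pure Math., {\bf 14}, 1970, 61--93.

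12. S. Newhouse, {\em On codimension one Anosov diffeomorphisms}, Amer. J. Math., {\bf 92}, 1970, 761--770.

13. R. Ma\~n\'e, {\em Quasi-Anosov diffeomorphisms and hyperbolic manifolds}, Trans. Amer. Math. Soc., {\bf 229}, 1977, 351--370.

14. A. Katok, {\em Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES, {\bf 51}, 1980, 137--173.

15. A. N. Liv\v{s}ic, {\em Homology properties of $Y$-systems}, Math. Notes, {\bf 10}, 1971, 758--763.

16. R. Bott and L. W. Tu, {\em Differential Forms in Algebraic Topology}, Springer, New York, 1982.

17. J. Bochi and N. Gourmelon, {\em Some characterizations of domination}, Math. Z., {\bf 263}, 2009, 221--231.

18. B. Kalinin and A. Katok, {\em Measure rigidity beyond uniform hyperbolicity: invariant measures for Cartan actions on tori}, J. Mod. Dyn., {\bf 1}, 2007, 123--146.

\end{document}
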